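\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}

\title{Short proofs for oddomorphisms and homomorphism counts from graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To each connected graph $G$, Roberson associated graphs $G_0$ and $G_1$ such that $\hom(F,G_0)\ge\hom(F,G_1)$ for all $F$, and he proved that the inequality is strict exactly when $F$ has a weak oddomorphism to $G$. We prove this theorem by multiplying out a single product of signs, which also gives an exact formula for the difference. The computation is valid for disconnected $G$ as well, and as a result his criterion for a family to be homomorphism distinguishing closed follows in a few lines.

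We also give an independent proof that the graphs of bounded degree form such a family, and hence do not determine graphs up to isomorphism. It modifies one vertex of $G$ and uses only the fact that a nonempty set has equally many even and odd subsets.
\end{abstract}

\section{Introduction}

A theorem of Lov\'asz~\cite{lovasz} from 1967 states that a graph $H$ can be recovered from the numbers $\hom(F,H)$ of homomorphisms into it. If $F$ ranges only over a family $\F$, some information may be lost. Two graphs are \emph{homomorphism indistinguishable over $\F$}, written $H\cong_\F H'$, when $\hom(F,H)=\hom(F,H')$ for every $F\in\F$. For bounded treewidth this relation is equivalence in a counting logic~\cite{dvorak,DGR}, and for planar graphs it is quantum isomorphism~\cite{qplanar}. Whether bounded degree suffices to determine all graphs was asked in~\cite{dvorak} and again in~\cite{DGR}.

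Roberson~\cite{roberson} showed that it does not. He called $\F$ \emph{homomorphism distinguishing closed} if for each $G\notin\F$ there are graphs $H\cong_\F H'$ with $\hom(G,H)\ne\hom(G,H')$, and he gave a sufficient condition for this property. His main result describes, in terms of \emph{oddomorphisms}, which graphs distinguish a pair $G_0,G_1$ of the kind introduced by Cai, F\"urer, and Immerman~\cite{CFI,furer}. It has since been applied to bounded treewidth~\cite{neuen}, bounded treedepth~\cite{FSS}, bounded genus~\cite{NS}, and excluded immersions~\cite{JMQY}. The later treatments known to us either quote this result or, as in the extension to abelian groups by Lichter, Pago, and Seppelt~\cite{LPS}, follow the original approach through systems of linear equations.

\subsection{Contributions}

We give short, self-contained proofs of the following three theorems. The statements are all Roberson's, and their numbers refer to the June 2022 version of~\cite{roberson}. The first is the main result of that paper. Oddomorphisms are defined in Section~\ref{sec:prelim}, and $G_0,G_1$ in Section~\ref{sec:construction}.

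\begin{theorem}[{\cite[Theorem 3.13]{roberson}}]\label{thm:main}
For every graph $F$ and every connected graph $G$ we have $\hom(F,G_0)\ge\hom(F,G_1)$. The inequality is strict if and only if $F$ has a weak oddomorphism to $G$. Every such weak oddomorphism restricts to an oddomorphism from a connected subgraph of $F$ to $G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.2]{roberson}}]\label{thm:closed}
A family $\F$ of graphs is homomorphism distinguishing closed provided that
\begin{enumerate}
\item $\F$ contains every graph to which one of its members has a weak oddomorphism, and
\item a graph belongs to $\F$ if and only if all of its connected components do.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.2 and Theorem 4.7]{roberson}}]\label{thm:degree}
For every integer $d\ge0$, the family of graphs of maximum degree at most $d$ is homomorphism distinguishing closed. In particular, homomorphism indistinguishability over this family is not isomorphism.
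\end{theorem}

The proof of Theorem~\ref{thm:main} also gives a formula for $\hom(F,G_0)-\hom(F,G_1)$ as a weighted count of oddomorphisms (Corollary~\ref{cor:formula}), which we have not seen elsewhere.

\subsection{Techniques}

The proof of Theorem~\ref{thm:main} in~\cite{roberson} identifies homomorphisms with solutions of linear systems over $\mathbb{Z}_2$ and compares each system with its homogeneous version. It then applies the Fredholm Alternative to an inconsistent system and decodes the resulting certificate as a subgraph of $F$. We replace these steps by one identity, Lemma~\ref{lem:expansion}. Subgraphs of $F$ appear directly as the terms of an expanded product, and the surviving terms are those in which every vertex is odd or even. The inequality and both directions of the equivalence are then read off from a sum of nonnegative terms.

To deduce Theorem~\ref{thm:closed}, the original proof applies the construction to one component, adds a large clique to keep all counts positive, and compares products over components. None of this is needed here, since our identity applies to the whole graph. Theorem~\ref{thm:degree} originally relied on both Theorem~\ref{thm:main} and the clique argument. In Section~\ref{sec:degree} we prove it by a direct count that uses neither of these, nor our identity.

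From~\cite{roberson} we keep two ideas: sorting homomorphisms by their projection to $G$, and counting the edges between two fibres to carry a parity along $G$. The graphs of Section~\ref{sec:degree} extend those that Roberson obtains from stars. Expanding a parity indicator into signs is a classical device, used in van der Waerden's expansion for the Ising model~\cite{vdW} and in the character proof of the MacWilliams identities~\cite{macwilliams}. It is a counting counterpart of the duality used in~\cite{roberson}, but it requires only the distributive law.

\subsection{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N_G(v)$ for the set of neighbors of a vertex $v$, and $E(v)$ for the set of edges at $v$. The set of homomorphisms (maps sending adjacent vertices to adjacent vertices) from $F$ to $G$ is $\Hom(F,G)$. The \emph{fibres} of $\psi\in\Hom(F,G)$ are the sets $\psi^{-1}(v)$ for $v\in V(G)$.

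\begin{definition}[\cite{roberson}]
Let $\psi\in\Hom(F,G)$. A vertex $a$ of $F$ is \emph{odd} (respectively \emph{even}) if, for each $v\in N_G(\psi(a))$, it has an odd (respectively even) number of neighbors in $\psi^{-1}(v)$. The map $\psi$ is an \emph{oddomorphism} if every vertex of $F$ is odd or even and every fibre contains an odd number of odd vertices. It is a \emph{weak oddomorphism} if it restricts to an oddomorphism from some subgraph of $F$, not necessarily induced, to $G$.
\end{definition}

Note that $a$ is both odd and even only in the vacuous case where $\psi(a)$ is isolated.

\section{The construction}\label{sec:construction}

We recall the graphs used in~\cite{roberson}. The graph $G$ below need not be connected.

\begin{definition}
For a graph $G$ and $U\subseteq V(G)$, the vertices of $G_U$ are the pairs $(v,S)$ with $v\in V(G)$ and $S\subseteq E(v)$, where $|S|$ is required to be odd if $v\in U$ and even otherwise. Vertices $(v,S)$ and $(w,T)$ are adjacent when $vw\in E(G)$ and the sets $S,T$ \emph{agree} on $vw$, meaning that both or neither contain it.
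\end{definition}

For connected $G$ one sets $G_0=G_\varnothing$ and $G_1=G_{\{u\}}$ for a vertex $u$. Our proofs hold for every choice of $u$, so we do not need the fact that all choices give isomorphic graphs.

\subsection{Counting homomorphisms to $G_U$}

Let $\psi\in\Hom(F,G)$. For $Z\subseteq E(F)$, let $d_Z(a,v)$ be the number of edges of $Z$ that join $a$ to $\psi^{-1}(v)$. A \emph{$\psi$-pattern} is a pair $(O,Z)$ with $O\subseteq V(F)$ and $Z\subseteq E(F)$ such that
\[
d_Z(a,v)\text{ is odd}\iff a\in O\qquad\text{for all }a\in V(F)\text{ and }v\in N_G(\psi(a)).
\]
Thus a pattern is a spanning subgraph in which the vertices of $O$ are odd and all others are even. We give $\psi$ the positive weight
\[
c_\psi=2^{\sum_{a\in V(F)}\deg_G(\psi(a))\,-\,|V(F)|\,-\,|E(F)|}.
\]

\begin{lemma}\label{lem:expansion}
For all graphs $F$ and $G$ and all $U\subseteq V(G)$,
\[
\hom(F,G_U)=\sum_{\psi\in\Hom(F,G)}c_\psi\sum_{\psi\text{-patterns }(O,Z)}(-1)^{|O\cap\psi^{-1}(U)|}.
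\]
\end{lemma}

\begin{proof}
A homomorphism from $F$ to $G_U$ has the form $a\mapsto(\psi(a),S_a)$ with $\psi\in\Hom(F,G)$. Fix $\psi$, and encode an arbitrary choice of sets $S_a\subseteq E(\psi(a))$ by signs $x_{a,v}=\pm1$, for $a\in V(F)$ and $v\in N_G(\psi(a))$, where $x_{a,v}=-1$ means that $S_a$ contains the edge $\psi(a)v$. Let $\varepsilon_a=-1$ if $\psi(a)\in U$ and $\varepsilon_a=1$ otherwise, and put
\[
I(x)=\prod_{a\in V(F)}\frac{1+\varepsilon_a\prod_{v}x_{a,v}}{2}\ \prod_{ab\in E(F)}\frac{1+x_{a,\psi(b)}\,x_{b,\psi(a)}}{2}.
\]
Each factor is $0$ or $1$. The factor of $a$ is $1$ exactly when $(\psi(a),S_a)$ is a vertex of $G_U$, and the factor of $ab$ is $1$ exactly when $S_a$ and $S_b$ agree on $\psi(a)\psi(b)$. Hence $\sum_x I(x)$ counts the homomorphisms to $G_U$ with first coordinate $\psi$.

Multiply out, letting $O$ and $Z$ be the sets of vertices and edges at which the second summand is taken. With $\chi_O$ the characteristic function of $O$, we get
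\[
I(x)=2^{-|V(F)|-|E(F)|}\sum_{O\subseteq V(F)}\ \sum_{Z\subseteq E(F)}(-1)^{|O\cap\psi^{-1}(U)|}\prod_{a,v}x_{a,v}^{\,\chi_O(a)+d_Z(a,v)}.
\]
Now sum over $x$. A monomial with an odd exponent sums to $0$. All exponents are even precisely when $(O,Z)$ is a $\psi$-pattern, and then the monomial sums to $2^{\sum_a\deg_G(\psi(a))}$. Adding over $\psi$ gives the formula.
\end{proof}

We can now prove the main result in a form that allows $G$ to be disconnected. Theorem~\ref{thm:main} is the case $G'=G$.

\begin{theorem}\label{thm:general}
Let $u$ be a vertex of a graph $G$, and let $G'$ be the component containing $u$. Then $\hom(F,G_\varnothing)\ge\hom(F,G_{\{u\}})$ for every graph $F$. The inequality is strict if and only if some $\psi\in\Hom(F,G)$ restricts to an oddomorphism from a subgraph of $F$ to $G'$. For every such $\psi$ the subgraph can be chosen connected.
\end{theorem}

\begin{proof}
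Call a $\psi$-pattern $(O,Z)$ \emph{$u$-odd} if $|O\cap\psi^{-1}(u)|$ is odd. Subtracting two instances of Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:difference}
\hom(F,G_\varnothing)-\hom(F,G_{\{u\}})=\sum_{\psi\in\Hom(F,G)}2c_\psi\cdot\#\{u\text{-odd }\psi\text{-patterns}\}.
\end{equation}
This is nonnegative, and it is positive if and only if some $\psi$ has a $u$-odd pattern.

If $\psi$ restricts to an oddomorphism from a subgraph to $G'$, then the odd vertices and the edges of that subgraph form a $u$-odd pattern.

Conversely, let $(O,Z)$ be a $u$-odd $\psi$-pattern. Some component $F'$ of the graph $(V(F),Z)$ contains an odd number of vertices of $O\cap\psi^{-1}(u)$. Being connected, $F'$ is mapped into $G'$. Its odd vertices are exactly those in $O$, and the others are even. (If $G'$ is a single vertex, then $F'$ is a single vertex of $O$, so this holds in that case too.) For an edge $vw$ of $G'$, the number of edges of $F'$ between $\psi^{-1}(v)$ and $\psi^{-1}(w)$ is congruent modulo $2$ to the number of odd vertices of $F'$ in either fibre. The latter number is odd for the fibre of $u$, and hence for every fibre over the connected graph $G'$. So $\psi$ restricts to an oddomorphism from the connected subgraph $F'$ to $G'$.
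\end{proof}

The rest of this section is not needed for the three theorems. It records what Equation~\eqref{eq:difference} says about the size of the gap.

\begin{cor}\label{cor:formula}
Let $G$ be a connected graph with at least one edge. For $\psi\in\Hom(F,G)$, let $n_\psi$ be the number of spanning subgraphs of $F$ from which $\psi$ is an oddomorphism to $G$. Then
\[
\hom(F,G_0)-\hom(F,G_1)=2\sum_{\psi\in\Hom(F,G)}c_\psi n_\psi.
\]
\end{cor}

\begin{proof}
Since $G$ has no isolated vertex, a pattern $(O,Z)$ is determined by $Z$. The edge count in the previous proof, applied to all of $(V(F),Z)$, shows that the pattern is $u$-odd exactly when $\psi$ is an oddomorphism from this graph. Now use Equation~\eqref{eq:difference}.
\end{proof}

\begin{example}
Take $F=G=K_3$. Each of the six homomorphisms has $c_\psi=2^{6-3-3}=1$ and $n_\psi=1$, so the difference is $12$. Indeed, $G_0$ is a pair of disjoint triangles and $G_1$ is a $6$-cycle.
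\end{example}

\section{Homomorphism counts from bounded degree graphs}\label{sec:degree}

This section is independent of the previous one. To detect a vertex of large degree, it is enough to change $G$ at that vertex alone.

Let $u\in V(G)$ and $D\subseteq N_G(u)$. For $i=0,1$, form $H_i$ from $G$ by deleting $u$ and adding, for each $S\subseteq D$ with $|S|\equiv i\pmod 2$, a vertex $u_S$ whose neighborhood is $N_G(u)\setminus S$.

\begin{lemma}\label{lem:onevertex}
For every graph $F$ we have $\hom(F,H_0)\ge\hom(F,H_1)$. The inequality is strict if and only if there are $\psi\in\Hom(F,G)$ and $a\in\psi^{-1}(u)$ with $D\subseteq\psi(N_F(a))$.
\end{lemma}

\begin{proof}
Identifying all the $u_S$ with $u$ turns a homomorphism from $F$ to $H_i$ into some $\psi\in\Hom(F,G)$. To obtain a given $\psi$, we must choose an image $u_{S_a}$ for each $a\in\psi^{-1}(u)$. No two of these vertices $a$ are adjacent, so the only requirement is that each $S_a$ avoid $\psi(N_F(a))$. Therefore
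\[
\hom(F,H_i)=\sum_{\psi\in\Hom(F,G)}\ \prod_{a\in\psi^{-1}(u)}\#\bigl\{S\subseteq D\setminus\psi(N_F(a)) : |S|\equiv i \ (\mathrm{mod}\ 2)\bigr\}.
\]
If $D\setminus\psi(N_F(a))$ is nonempty, the factor of $a$ is the same positive number for $i=0$ and $i=1$. If it is empty, the factor is $1$ for $i=0$ and $0$ for $i=1$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $G$ have a vertex $u$ of degree greater than $d$, and let $D$ consist of $d+1$ of its neighbors. The vertex $a$ in Lemma~\ref{lem:onevertex} must have degree at least $d+1$, so no graph of maximum degree at most $d$ distinguishes $H_0$ from $H_1$. The graph $G$ does distinguish them: take $\psi$ to be the identity and $a=u$. In particular $H_0\not\cong H_1$.
\end{proof}

When $G$ is a star, $H_0$ and $H_1$ are the graphs considered in Section~4 of~\cite{roberson}, and we recover the following refinement.

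\begin{cor}[{\cite[Theorem 4.6]{roberson}}]
For each $k\ge1$ there are two graphs, one connected and the other disconnected with an isolated vertex, that are distinguished by $K_{1,k}$ but by no graph of maximum degree less than $k$.
\end{cor}

\begin{proof}
For $k\ne2$, apply Lemma~\ref{lem:onevertex} to $G=K_{1,k}$, with $u$ the center and $D$ the set of leaves. The statements about counts follow as above. For $i\equiv k\pmod2$, the vertex $u_D$ is isolated in $H_i$ and is not the only vertex. In the other graph every $u_S$ is adjacent to a leaf. Any two leaves have a common neighbor $u_S$, where $S$ omits these two and one further leaf. So that graph is connected.

For $k=2$ we use the pair from~\cite{roberson}, namely the path on four vertices and the disjoint union of $K_3$ and $K_1$. They have the same numbers of vertices and edges, so no disjoint union of copies of $K_1$ and $K_2$ distinguishes them. They receive $10$ and $12$ homomorphisms from $K_{1,2}$, respectively.
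\end{proof}

\section{Homomorphism distinguishing closed families}

Since Theorem~\ref{thm:general} allows disconnected graphs, we can apply it directly to any graph outside the family.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $G\notin\F$. By (2), some component $G'$ of $G$ is not in $\F$. Pick $u\in V(G')$. The identity map of $G$ restricts to an oddomorphism from $G'$ to itself, in which every vertex is odd. Hence $\hom(G,G_\varnothing)>\hom(G,G_{\{u\}})$ by Theorem~\ref{thm:general}.

Suppose that some $F\in\F$ also distinguishes these two graphs. By the same theorem, some $\psi\in\Hom(F,G)$ restricts to an oddomorphism from a connected subgraph $F'$ of $F$ to $G'$. The component of $F$ containing $F'$ is mapped into $G'$ by $\psi$, and so it has a weak oddomorphism to $G'$. This component lies in $\F$ by (2), and then $G'\in\F$ by (1), a contradiction. Thus $G_\varnothing\cong_\F G_{\{u\}}$.
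\end{proof}

\section{Discussion}

Lemma~\ref{lem:onevertex} also detects induced stars. If $D$ is an independent set of size $k\ge1$, then $a$ together with one neighbor in each fibre over $D$ induces a $K_{1,k}$ in $F$. This gives another proof of Roberson's result that the graphs with no induced $K_{1,k}$ form a homomorphism distinguishing closed family. Conditions that involve more than one neighborhood, such as planarity, are beyond this lemma. For those one uses Theorem~\ref{thm:closed}, and closure under weak oddomorphisms must still be checked for the family at hand, as in~\cite{roberson,neuen,NS}.

The graphs in our proof of Theorem~\ref{thm:degree} have $|V(G)|-1+2^d$ vertices, whatever the other degrees of $G$ may be. We do not know whether the exponential dependence on $d$ is necessary.

\begin{question}
What is the least number of vertices of two non-isomorphic graphs that are homomorphism indistinguishable over the graphs of maximum degree at most $d$?
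\end{question}

\begin{thebibliography}{99}

\bibitem{CFI}
Jin-Yi Cai, Martin F\"urer, and Neil Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem{DGR}
Holger Dell, Martin Grohe, and Gaurav Rattan.
Lov\'asz meets Weisfeiler and Leman.
In \emph{ICALP 2018}, volume 107 of \emph{LIPIcs}, pages 40:1--40:14, 2018.

\bibitem{dvorak}
Zden\v{e}k Dvo\v{r}\'ak.
On recognizing graphs by numbers of homomorphisms.
\emph{Journal of Graph Theory}, 64(4):330--342, 2010.

\bibitem{FSS}
Eva Fluck, Tim Seppelt, and Gian Luca Spitzer.
Going deep and going wide: Counting logic and homomorphism indistinguishability over graphs of bounded treedepth and treewidth.
2023. arXiv:2308.06044.

\bibitem{furer}
Martin F\"urer.
Weisfeiler-Lehman refinement requires at least a linear number of iterations.
In \emph{ICALP 2001}, pages 322--333, 2001.

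\bibitem{JMQY}
Andrea Jim\'enez, Benjamin Moore, Daniel A. Quiroz, and Youngho Yoo.
Homomorphism counting for immersion-closed classes is not isomorphism.
2026. arXiv:2602.08738.

\bibitem{LPS}
Moritz Lichter, Benedikt Pago, and Tim Seppelt.
Limitations of game comonads via homomorphism indistinguishability.
2023. arXiv:2308.05693.

\bibitem{lovasz}
L\'aszl\'o Lov\'asz.
Operations with structures.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\bibitem{macwilliams}
F. Jessie MacWilliams.
A theorem on the distribution of weights in a systematic code.
\emph{Bell System Technical Journal}, 42:79--94, 1963.

\bibitem{qplanar}
Laura Man\v{c}inska and David E. Roberson.
Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs.
In \emph{FOCS 2020}, pages 661--672, 2020.

\bibitem{neuen}
Daniel Neuen.
Homomorphism-distinguishing closedness for graphs of bounded tree-width.
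2023. arXiv:2304.07011.

\bibitem{NS}
Daniel Neuen and Tim Seppelt.
Distinguishing graphs by counting homomorphisms from sparse graphs.
2026. arXiv:2601.18602.

\bibitem{roberson}
David E. Roberson.
Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree.
2022. arXiv:2206.10321. Journal version in \emph{Journal of Combinatorial Theory, Series B}, 2026.

\bibitem{vdW}
B. L. van der Waerden.
Die lange Reichweite der regelm\"a{\ss}igen Atomanordnung in Mischkristallen.
\emph{Zeitschrift f\"ur Physik}, 118:473--488, 1941.

\end{thebibliography}

\end{document}
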